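\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Spectral Determinants and the Weight Function of the Bender-Dunne Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The wave function of a quasi-exactly solvable model with parameter $J$ generates orthogonal polynomials $P_n(E)$ in the energy. This paper finds their weight function. Away from the quasi-exact values of $J$, the weight is the reciprocal of the product of two spectral determinants, that of the Hamiltonian and that of its image under $x\to ix$. At the quasi-exact values the same formula, with the algebraic levels divided out, gives the weight of the quotient polynomials $P_{J+n}/P_J$. The result holds for sextic, hyperbolic, trigonometric, and elliptic potentials. For the reflection-symmetric models we find all positive weights on the imaginary axis, and for the sextic oscillator we find the exact leading behavior of the moments.
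\end{abstract}

A quasi-exactly solvable Hamiltonian preserves a known finite-dimensional space of functions, so that some of its levels can be found by linear algebra.\cite{Tur} It belongs to a family labeled by a continuous parameter $J$, and the invariant space appears when $J$ is a positive integer. Bender and Dunne showed for the sextic oscillator that the expansion coefficients of the wave function are orthogonal polynomials $P_n(E)$ for every $J$.\cite{BD} At positive integer $J$ the zeros of $P_J$ are the algebraic levels, and $P_{J+n}=P_JQ_n$. They did not find the weight function, but they predicted that its moments grow like $(3n)!$ and that it is not unique.

Later work on the weight function has dealt with positive integer $J$. Finkel, Gonz\'alez-L\'opez, and Rodr\'iguez extended the construction to general quasi-exactly solvable potentials on the line. They proved that the $P_n$ then have a weight supported on the algebraic levels, whose moments grow only geometrically.\cite{FGR} Krajewska, Ushveridze, and Walczak obtained this finite weight by expanding in eigenfunctions. They also showed formally that the $Q_n$ are orthogonal on the remaining levels, with weights given by overlap integrals that they left unevaluated.\cite{KUW} At general $J$ the symmetries of the $P_n$ have been related to equivalences between spectra,\cite{DDT} but we know of no formula for the weight.

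In this paper we determine the weight for all real $J$. The substitution $x\to ix$ turns the eigenvalue problem into a second one, whose levels tend to $-\infty$. Let $\Delta_+(E)$ and $\Delta_-(E)$ be the spectral determinants of the two problems, with any algebraic levels divided out. We prove that
\begin{equation}
\frac{\kappa}{2\pi i}\int_\Sigma dE\,\frac{Q_m(E)Q_n(E)}{\Delta_+(E)\Delta_-(E)}=h_n\delta_{mn},
\label{main}
\end{equation}
where the contour $\Sigma$ separates the two sets of zeros and $\kappa$ and $h_n$ are nonzero constants. When there are no algebraic levels, $Q_n=P_n$. We also prove the discrete forms
\begin{equation}
-\kappa\sum_{\Delta_+(E)=0}\frac{Q_m(E)Q_n(E)}{\Delta_+'(E)\Delta_-(E)}
=\kappa\sum_{\Delta_-(E)=0}\frac{Q_m(E)Q_n(E)}{\Delta_+(E)\Delta_-'(E)}=h_n\delta_{mn},
\label{disc}
\end{equation}
the first of which evaluates the overlap integrals of Ref.~\cite{KUW}. We then use these results to settle both predictions of Ref.~\cite{BD} in the cases not covered by Ref.~\cite{FGR}.

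Our main example is the general even sextic Hamiltonian on $x>0$,
\begin{equation}
H=-\frac{d^2}{dx^2}+\frac{(4s-1)(4s-3)}{4x^2}-4sb+(b^2-4s-4J+2)x^2+2bx^4+x^6,
\label{H}
\end{equation}
with $s>0$ and with $b$ and $J$ real. Reference \cite{BD} treats $b=0$. Writing $\psi=x^{2s-1/2}e^{-x^4/4-bx^2/2}u(z)$ with $z=x^2$ converts $H$ into an operator of the form
\begin{equation}
Tu=-\frac{4}{\rho}(z\sigma\rho u')'-4rzu,\qquad
\sigma=(1-\alpha z)(1+\beta z),\qquad \rho=|z|^{\gamma-1}\rho_0(z).
\label{T}
\end{equation}
We treat this operator for all three classical weights
\begin{equation}
\rho_0=\begin{cases}
e^{-z^2/2-bz} & (\alpha=\beta=0),\\
(1+\beta z)^{\epsilon-1}e^{-\zeta z} & (\alpha=0,\ \beta>0),\\
(1-\alpha z)^{\delta-1}(1+\beta z)^{\epsilon-1} & (\alpha>0,\ \beta>0),
\end{cases}
\label{cases}
\end{equation}
where $\gamma,\delta,\epsilon,\zeta>0$ and $r$ is real.

Let $e_+=1/\alpha$ and $e_-=-1/\beta$; these ends may be infinite. In the variables $dx=|dz|/(2\sqrt{|z|\sigma})$ and $\psi=(|z|\sigma)^{1/4}\rho^{1/2}u$, the operator $T$ becomes a Schr\"odinger operator $H_+$ on $(0,e_+)$ and the negative of a Schr\"odinger operator $H_-$ on $(e_-,0)$. The two are related by $x\to ix$. The first case of (\ref{cases}) gives $H_+=H$ when $\gamma=2s$ and $r=J-1$. The second gives the Razavy and Whittaker-Hill potentials, with inverse-square terms allowed. The third gives the elliptic potentials of Darboux, including that of Lam\'e.

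In each case $(z\sigma\rho)'/\rho$ is a quadratic $\gamma+q_1z+q_2z^2$ with $q_2<0$. Hence
\begin{equation}
Tz^n=-A_nz^{n-1}+B_nz^n+C_nz^{n+1},
\label{tri}
\end{equation}
where
\begin{gather*}
A_n=4n(n+\gamma-1),\qquad B_n=-4n[(\beta-\alpha)(n-1)+q_1],\\
C_n=4[\alpha\beta n(n-1)-q_2n-r].
\end{gather*}
The solution of $Ty=Ey$ that is analytic at the origin is
\begin{equation}
y(z,E)=\sum_{n=0}^\infty\frac{P_n(E)}{\Lambda_n}(-z)^n,\qquad \Lambda_n=A_1A_2\cdots A_n,
\end{equation}
where $P_{-1}=0$, $P_0=1$, and
\begin{equation}
P_{n+1}=(E-B_n)P_n+A_nC_{n-1}P_{n-1}.
\label{P}
\end{equation}
For the sextic, $B_n=4bn$ and $C_n=4(n+1-J)$, so at $b=0$ these are the polynomials of Ref.~\cite{BD}.

Let $N\geq0$ be the least integer such that $C_n\neq0$ for all $n\geq N$. For the sextic, $N=J$ if $J$ is a positive integer and $N=0$ otherwise. In general $P_{N+n}=P_NQ_n$, where $Q_{-1}=0$, $Q_0=1$, and
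\begin{equation}
Q_{n+1}=(E-B_{N+n})Q_n+g_nQ_{n-1},\qquad g_n=A_{N+n}C_{N+n-1}.
\label{Q}
\end{equation}
Here $g_0=0$ and $g_n\neq0$ for $n\geq1$. We put $h_n=(-1)^ng_1g_2\cdots g_n$.

To define the determinants we use the following standard facts.\cite{Olver,Zettl} On the interval between $0$ and $e_\pm$ there is a solution $\chi_\pm(z,E)$ of $T\chi=E\chi$, entire in $E$, that is fixed by its behavior at $e_\pm$. At a finite end it is analytic and equals $1$. At an infinite end $\chi_\pm\sim|z|^{-r/q_2}$, uniformly for bounded $E$, and $\chi_\pm'$ grows at most like a power. Impose the boundary conditions satisfied by $y$ at $0$ and by $\chi_\pm$ at $e_\pm$. Then $T$ is self-adjoint in $L^2(\rho\,|dz|)$ on each interval, and its spectrum consists of simple eigenvalues $E_k^\pm\to\pm\infty$. These are the zeros of the Wronskian
\begin{equation}
D_\pm(E)=4z\sigma\rho\,(y'\chi_\pm-y\chi_\pm'),
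\label{D}
\end{equation}
which is the spectral determinant. We put $\Delta_\pm=D_\pm/P_N$.

We can now state our main result precisely. {\sl For every operator (\ref{T})--(\ref{cases}), the functions $\Delta_\pm$ are entire, have only simple zeros, and have no zero in common. Let $\Sigma$ be a simple contour from $-i\infty$ to $i\infty$ that follows the imaginary axis outside a bounded set, with the zeros of $\Delta_+$ on its right and those of $\Delta_-$ on its left. Then there is a constant $\kappa\neq0$ such that (\ref{main}) and (\ref{disc}) hold for all $m,n\geq0$. The integral and the sums converge absolutely.}

The proof has four steps. We omit the label $\pm$ from formulas that hold on both intervals. We make repeated use of Green's identity in the form
\begin{equation}
\int_0^{e}dz\,\rho\,\chi\,(T-E)u=u(0)D(E),
\label{green}
\end{equation}
where $u$ is a polynomial or an eigenfunction $y_k=y(z,E_k)$. There is no boundary term at $e$ because $\sigma\rho$ vanishes there, exponentially so if $e$ is infinite. To evaluate the term at the origin, note that $u-u(0)y=O(z)$. The Frobenius exponents are $0$ and $1-\gamma$, so $|z|^\gamma\chi$ and $|z|^{\gamma+1}\chi'$ tend to zero, and only $u(0)y$ contributes. Taking $u=y_k$ gives
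\begin{equation}
\int_0^edz\,\rho\,\chi\,y_k=\frac{D(E)}{E_k-E}.
\label{overlap}
\end{equation}
At $E=E_k$ the left side is a nonzero multiple of $\int\rho\,y_k^2\,dz$. Thus the zeros of $D$ are simple.

First, we express the orthogonality of the $Q_n$ algebraically. By (\ref{tri}), the value of $p(T)z^j$ at $z=0$ is zero if the polynomial $p$ has degree less than $j$, and is $(-1)^j\Lambda_j$ if $p$ is monic of degree $j$. Define a polynomial $F(z)$ and a linear functional $L$ by
\begin{equation}
F=\frac{(-1)^N}{\Lambda_N}P_N(T)z^N,\qquad L(p)=[p(T)F](0).
\end{equation}
The polynomials of degree less than $N$ form an invariant space, on which $T$ has characteristic polynomial $P_N$. Therefore $P_N(T)$ annihilates them, and induction using (\ref{tri}) and (\ref{Q}) gives
\[
Q_n(T)F=\frac{(-1)^N}{\Lambda_N}C_N\cdots C_{N+n-1}\,P_N(T)z^{N+n}.
\]
Applying $Q_m(T)$ with $m\leq n$ and setting $z=0$, we obtain
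\begin{equation}
L(Q_mQ_n)=h_n\delta_{mn}.
\label{LQ}
\end{equation}

Second, we expand $F=\sum_kw_ky_k$ in the eigenfunctions of either interval. This is the idea of Ref.~\cite{KUW}, but we must justify evaluating the expansion at the singular point $z=0$. We give the argument for $z>0$; the other interval is treated identically. Fix $z_0$ in $(0,e_+)$. For $u$ analytic on $[0,z_0]$, let $\|u\|_j$ be the sum of the norms of $u,Tu,\ldots,T^ju$ in $L^2((0,z_0),\rho\,dz)$. We claim that
\begin{equation}
\max_{[0,z_0]}|u|\leq K\|u\|_j
\label{trace}
\end{equation}
for some $j$. Here and below $K$ denotes various constants independent of $u$.

To prove the claim we integrate (\ref{T}):
\begin{equation}
u'(z)=-\frac{1}{4z\sigma\rho}\int_0^zdt\,\rho(t)\,[Tu(t)+4rt\,u(t)].
\label{uprime}
\end{equation}
The Schwarz inequality gives $|u'|\leq Kz^{-\gamma/2}\|u\|_1$. Also, $|u|\leq K\|u\|_0$ at some point of $[z_0/2,z_0]$. Hence $|u|\leq Kz^{-\gamma/2}\|u\|_1$. Now suppose that $|u|\leq Kz^{-a}\|u\|_j$ for all $u$, where $0<a\leq\gamma/2$. Using this bound for both $u$ and $Tu$ in (\ref{uprime}), we get $|u'|\leq Kz^{-a}\|u\|_{j+1}$. Integrating from $z_0$ gives $|u|\leq Kz^{-a'}\|u\|_{j+1}$ with $a'=\max(a-\frac12,0)$. Finitely many repetitions prove (\ref{trace}).

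Integration by parts shows that the expansion coefficients of the polynomial $p(T)F$ are $w_kp(E_k)$, for every $p$. Thus $\sum_kw_kp(E_k)y_k$ converges to $p(T)F$ in every norm $\|\cdot\|_j$, whatever the order of the terms. By (\ref{trace}) it converges uniformly on $[0,z_0]$ in any order. Since $y_k(0)=1$, we obtain the absolutely convergent sum
\begin{equation}
\sum_kw_k\,p(E_k)=L(p).
\label{sum}
\end{equation}

We can also sum the series $\sum_kw_k/(E_k-E)$. Introduce the entire functions
\begin{equation}
\mu_n(E)=\int_0^edz\,\rho\,z^n\chi(z,E),\qquad M(E)=\frac{(-1)^N}{\Lambda_N}\mu_N(E).
\end{equation}
Because $T^jz^N$ vanishes at the origin for $j<N$, (\ref{green}) gives $\int_0^e\rho\chi F\,dz=P_NM$. We may also evaluate this integral term by term from the expansion of $F$. Indeed, near the origin $\rho\chi$ is integrable and the expansion converges uniformly, and elsewhere $\chi$ is square integrable. Using (\ref{overlap}) and dividing by $D$, we find
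\begin{equation}
\frac{M(E)}{\Delta(E)}=\sum_k\frac{w_k}{E_k-E}.
\label{pf}
\end{equation}

The third step, which is the essential one, links the two intervals. We show that
\begin{equation}
M_+(E)\Delta_-(E)-M_-(E)\Delta_+(E)=\kappa
\label{key}
\end{equation}
is a nonzero constant.\cite{note} Setting $u=z^n$ in (\ref{green}) gives
\begin{equation}
C_n\mu_{n+1}=(E-B_n)\mu_n+A_n\mu_{n-1}+\delta_{n0}D.
\label{murec}
\end{equation}
From (\ref{murec}) and (\ref{P}) it follows by induction that $C_n\mu_{n+1}P_n-\mu_nP_{n+1}=(-1)^n\Lambda_nD$. Since $P_{N+1}=(E-B_N)P_N$, the case $n=N$ reads
\begin{equation}
\Delta=\frac{(-1)^N}{\Lambda_N}\left[C_N\mu_{N+1}-(E-B_N)\mu_N\right].
\label{Delta}
\end{equation}
Thus $\Delta$ is entire. Moreover, the left side of (\ref{key}) equals $(-1)^NC_NX_N/\Lambda_N^2$, where
\begin{align}
X_n(E)&=(-1)^n(\mu_n^+\mu_{n+1}^--\mu_n^-\mu_{n+1}^+)\nonumber\\
&=\int_0^{e_+}\!dz\int_0^{|e_-|}\!dv\,(zv)^n(z+v)\,\rho(z)\rho(-v)\,\chi_+(z,E)\chi_-(-v,E).
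\label{X}
\end{align}
Equation (\ref{murec}) implies that
\begin{equation}
C_nX_n=A_nX_{n-1}\qquad(n\geq1).
\label{Xrec}
\end{equation}
Hence, for $n\geq N$, $X_n(E)$ is $X_N(E)$ times a nonzero number that does not depend on $E$.

On the other hand, the dependence on $E$ disappears as $n\to\infty$. Given $\varepsilon>0$ and a bounded set of energies, choose $z_1$ so that $\chi_+(z,0)>0$ and $|\chi_+(z,E)/\chi_+(z,0)-1|<\varepsilon$ on $(z_1,e_+)$. The interval $(0,z_1)$ contributes $O(z_1^n)$ to $\mu_n^+(E)$. The interval $(z_1,e_+)$ contributes to $\mu_n^+(0)$ at least a positive multiple of $z_2^n$, for some $z_2>z_1$. The same reasoning applies for $z<0$. Therefore $\mu_n^+(0)$ and $(-1)^{n+1}\mu_n^-(0)$ are positive for large $n$, and
\begin{equation}
\mu_n^\pm(E)/\mu_n^\pm(0)\to1
\label{limit}
\end{equation}
uniformly for bounded $E$. Both terms of $X_n(0)$ are then positive for large $n$, so $X_n(E)/X_n(0)\to1$. It follows that $X_N(E)=X_N(0)\neq0$. This proves (\ref{key}), with
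\begin{equation}
\kappa=(-1)^NC_NX_N/\Lambda_N^2.
\label{kappa}
\end{equation}

Fourth, we combine these results. By (\ref{key}), $\Delta_+$ and $\Delta_-$ have no common zero. Only finitely many of their zeros fail to lie on the proper side of the imaginary axis, so the contour $\Sigma$ exists. If $E_k$ is a zero of $P_N$, then $\Delta(E_k)\neq0$ because the zeros of $D$ are simple, and (\ref{pf}) shows that $w_k=0$. At the other levels, the residues of (\ref{pf}) and the identity (\ref{key}) give
\begin{equation}
w_k^+=-\frac{\kappa}{\Delta_+'(E_k^+)\Delta_-(E_k^+)},\qquad
w_k^-=\frac{\kappa}{\Delta_+(E_k^-)\Delta_-'(E_k^-)}.
\end{equation}
Together with (\ref{LQ}) and (\ref{sum}), this proves (\ref{disc}).

For the contour integral we use the identity
\begin{equation}
\frac{\kappa\,p(E)}{\Delta_+(E)\Delta_-(E)}
=\sum_k\frac{w_k^+p(E_k^+)}{E_k^+-E}-\sum_k\frac{w_k^-p(E_k^-)}{E_k^--E},
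\label{two}
\end{equation}
in which we omit the terms with $w_k=0$. For $p=1$ it follows from (\ref{pf}) and (\ref{key}). It then holds for any polynomial $p$, because $[p(t)-p(E)]/(t-E)$ is a polynomial in $t$ and by (\ref{sum}) has the same sum against $w^+$ as against $w^-$. The right side is bounded on $\Sigma$ for every $p$, so $1/(\Delta_+\Delta_-)$ decays along $\Sigma$ faster than any power.

Now integrate (\ref{two}) along $\Sigma$ from $-iR$ to $iR$. The integral of $1/(E_k^\pm-E)$ is bounded uniformly in $k$ and in large $R$, and tends to $\pm\pi i$. By dominated convergence the right side tends to $\pi iL(p)+\pi iL(p)$. This gives (\ref{main}) and completes the proof.

As a by-product, $H_+$ and $-H_-$ have exactly $N$ levels in common, namely the zeros of $P_N$. It is known that algebraic levels are shared in this way.\cite{anti} We see that, conversely, a single shared level forces quasi-exact solvability.

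For the sextic Hamiltonian (\ref{H}) we can evaluate $\kappa$. The argument that gave (\ref{limit}) lets us replace $\chi_\pm$ in (\ref{X}) by $|z|^{J-1}$ as $n\to\infty$. We change variables to $zv$ and $z-v$. The Jacobian has modulus $z+v$, and $z^2+v^2=(z-v)^2+2zv$, so the integral factors:
\[
X_n\sim\sqrt{2\pi}\,e^{b^2/2}\,\Gamma(n+2s+J-1).
\]
The solution of (\ref{Xrec}) with this behavior is $X_n=\sqrt{2\pi}\,e^{b^2/2}\,n!\,\Gamma(n+2s)/\Gamma(n+2-J)$. Thus
\begin{equation}
\kappa=4\sqrt{2\pi}\,e^{b^2/2}\,\Gamma(2s)\times
\begin{cases}
1/\Gamma(1-J) & (J\neq1,2,3,\ldots),\\
(-1)^J/(4^J\Lambda_J) & (J=1,2,3,\ldots).
\end{cases}
\label{ksextic}
\end{equation}
Unless $J$ is a positive integer, every level of $H$ carries nonzero weight for the $P_n$. The quasi-exact values of $J$ are the zeros of the factor $1/\Gamma(1-J)$.

We turn now to positivity and uniqueness. From here on we assume that $\sigma$ and $\rho$ are even. This covers the Hamiltonian of Ref.~\cite{BD} and the elliptic models with $\alpha=\beta$ and $\delta=\epsilon$. Then $B_n=0$ and $\mu_n^-(E)=(-1)^{n+1}\mu_n^+(-E)$. Unlabeled quantities will refer to the interval $(0,e_+)$. Equations (\ref{Delta}) and (\ref{key}) give $\Delta_-(E)=(-1)^N\Delta(-E)$ and
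\begin{equation}
M(E)\Delta(-E)+M(-E)\Delta(E)=\kappa_0,\qquad\kappa_0=(-1)^N\kappa.
\label{sym}
\end{equation}

We need the behavior of the polynomials for large $n$. Let $Q_n^*$ satisfy the recursion (\ref{Q}) for $n\geq1$, with $Q_0^*=0$ and $Q_1^*=1$. By (\ref{murec}) and (\ref{Delta}), the functions
\[
m_n(E)=(-1)^NC_N\cdots C_{N+n-1}\,\mu_{N+n}(E)/\Lambda_N
\]
satisfy the same recursion, with $m_0=M$ and $m_1=EM+\Delta$. Hence $m_n=MQ_n+\Delta Q_n^*$. Since $Q_n$ has the parity of $n$ and $Q_n^*$ has the opposite parity, we can use (\ref{sym}) to solve this equation and its reflection for $Q_n$ and $Q_n^*$. Applying (\ref{limit}), we find that, uniformly for bounded $E$,
\begin{equation}
\begin{aligned}
\kappa_0Q_n(E)/m_n(0)&=\Delta(-E)+(-1)^n\Delta(E)+o(1),\\
\kappa_0Q_n^*(E)/m_n(0)&=M(-E)-(-1)^nM(E)+o(1).
\end{aligned}
\label{large}
\end{equation}
In particular, the polynomials determine the whole spectrum.\cite{Masson}

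Suppose now that $C_n>0$ for all $n\geq N$. For the sextic this means that $J<1$ or that $J$ is a positive integer. The real polynomials $p_n(\lambda)=i^{-n}Q_n(i\lambda)$ then satisfy
\begin{equation}
p_{n+1}=\lambda p_n-g_np_{n-1},\qquad g_n>0\quad(n\geq1).
\label{p}
\end{equation}
In this case all zeros of $\Delta$ are positive. Indeed, at a zero we have $Q_n(E)=m_n(E)/M(E)$, which by (\ref{limit}) is nonzero and of fixed sign for large $n$. For $E\leq0$, however, (\ref{Q}) gives $(-1)^nQ_n(E)\geq0$. We may therefore take $\Sigma$ to be the imaginary axis, and {\sl the $p_n$ are orthogonal on the real line with respect to the probability density}
\begin{equation}
w(\lambda)=\frac{\kappa_0}{2\pi\,|\Delta(i\lambda)|^2}.
\label{w}
\end{equation}

To find all other positive weights we use the theorems of Hamburger, Nevanlinna, and M.~Riesz.\cite{Akh} For a recursion of the form (\ref{p}) they read as follows. Let $p_n^*(\lambda)=i^{1-n}Q_n^*(i\lambda)$ be the polynomials of the second kind. If
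\begin{equation}
\sum_n\frac{p_n(0)^2+p_n^*(0)^2}{g_1\cdots g_n}<\infty,
\label{ham}
\end{equation}
then the limits
\[
(\mathcal A,\mathcal B)=-\lim_{n\to\infty}\frac{(p_{2n}^*(\lambda),\,p_{2n}(\lambda))}{p_{2n}(0)},\qquad
(\mathcal C,\mathcal D)=\lim_{n\to\infty}\frac{(p_{2n+1}^*(\lambda),\,p_{2n+1}(\lambda))}{p_{2n+1}^*(0)}
\]
are entire functions of minimal exponential type. Furthermore, the formula
\[
\int\frac{d\nu(t)}{t-\lambda}=-\frac{\mathcal A\varphi-\mathcal C}{\mathcal B\varphi-\mathcal D}\qquad({\rm Im}\,\lambda>0)
\]
gives each probability measure $\nu$ for which the $p_n$ are orthogonal exactly once. Here $\varphi$ is either $\infty$ or a function analytic in the upper half plane with ${\rm Im}\,\varphi\geq0$. The constant real or infinite values of $\varphi$ give the spectral measures of the self-adjoint extensions of the Jacobi matrix of (\ref{p}).

In our case $g_n$ is a polynomial in $n$ of degree $d=3$ or $d=4$. The terms of (\ref{ham}) are $\prod_{j\leq n}(g_{2j-1}/g_{2j})$ and $g_1^{-1}\prod_{j\leq n}(g_{2j}/g_{2j+1})$. Both are $O(n^{-d/2})$, so the series converges. Equation (\ref{large}) evaluates the limits:
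\begin{equation}
\begin{aligned}
\mathcal A&=i\,\frac{M(i\lambda)-M(-i\lambda)}{2\Delta(0)},&\qquad
\mathcal B&=-\frac{\Delta(i\lambda)+\Delta(-i\lambda)}{2\Delta(0)},\\
\mathcal C&=\frac{M(i\lambda)+M(-i\lambda)}{2M(0)},&
\mathcal D&=i\,\frac{\Delta(i\lambda)-\Delta(-i\lambda)}{2M(0)}.
\end{aligned}
\label{nev}
\end{equation}
Since $2M(0)\Delta(0)=\kappa_0>0$, the substitution $\Theta=[M(0)\varphi-i\Delta(0)]/[M(0)\varphi+i\Delta(0)]$ maps the upper half of the $\varphi$ plane onto the unit disk. We conclude that {\sl the normalized positive weights for the $p_n$ are precisely those given by
\begin{equation}
\int\frac{d\nu(t)}{t-\lambda}
=i\,\frac{M(i\lambda)-\Theta(\lambda)M(-i\lambda)}{\Delta(i\lambda)+\Theta(\lambda)\Delta(-i\lambda)},
\label{all}
\end{equation}
where $\Theta$ is any function analytic in the upper half plane with $|\Theta|\leq1$.} This is a complete description of the nonuniqueness anticipated in Ref.~\cite{BD}. By (\ref{sym}) and Stieltjes inversion, the choice $\Theta=0$ gives (\ref{w}).

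The weight (\ref{w}) can be written in terms of the energy levels alone. By (\ref{nev}), $\Delta$ has minimal exponential type. Its zeros $E_k$ are positive, so Lindel\"of's theorem gives $\sum1/E_k<\infty$, and Hadamard's theorem gives $\Delta(E)=\Delta(0)\prod_k(1-E/E_k)$.\cite{Boas} Therefore
\begin{equation}
w(\lambda)=w(0)\prod_k\left(1+\frac{\lambda^2}{E_k^2}\right)^{-1},
\label{prod}
\end{equation}
where the product runs over the nonalgebraic levels of $H_+$. Similarly, taking $\Theta$ in (\ref{all}) to be a constant of modulus one, we find that the eigenvalues of the self-adjoint extensions of the Jacobi matrix are the solutions of
\begin{equation}
\sum_k\arctan(\lambda/E_k)=\theta\pmod\pi,
\label{quant}
\end{equation}
where $\theta$ labels the extension.

Two examples illustrate these formulas. For $s=\frac16$ and $J=\frac13$ the potential is $x^6+7/(36x^2)$, and $g_n=\frac{16}{27}(3n)(3n-1)(3n-2)$. The Jacobi matrix is $4/\sqrt{27}$ times the three-photon squeezing operator $a^3+a^{\dagger3}$ acting on the states $|3n\rangle$, which is known not to be essentially self-adjoint.\cite{Nagel} Equation (\ref{quant}) is an exact quantization condition for each of its extensions.

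For the second example take $\alpha=\beta=1$, $\gamma=\frac12$, $\delta=\epsilon=\frac32$, and $r=-\frac32$. Then $g_n=(2n-1)(2n)^2(2n+1)$, and $H_+$ describes a free particle in a box of length $\ell=\frac12\int_0^1dz\,(z-z^3)^{-1/2}$, with levels $(k+\frac12)^2\pi^2/\ell^2$. The product (\ref{prod}) is proportional to $1/[\cos(\ell\sqrt{2|\lambda|})+\cosh(\ell\sqrt{2|\lambda|})]$. This is the symmetrized form of the quartic moment problem solved by Berg and Valent.\cite{BV} Their solution, like those known for certain cubic birth and death rates,\cite{GLRV} requires special values of the parameters. Equation (\ref{nev}) holds throughout our cubic and quartic families, although the determinants are in general not elementary functions.

Finally, we determine the growth of the moments $a_n=L(E^{2n})$ of Ref.~\cite{BD}. {\sl Let $b=0$ and $s>0$, and let $J$ be any real number other than a positive integer. Then, as $n\to\infty$,
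\begin{equation}
a_n\sim(-1)^n\,\frac{3\sqrt{2\pi}}{4^{\eta+1}\,\Gamma(2s)\,\Gamma(1-J)}\;
\frac{\Gamma(3n+2s-J+\frac12)}{c^{\,3n+2s-J+1/2}},
\label{mom}
\end{equation}
where}
\[
\eta=\tfrac23(2s-J-1),\qquad
c=\int_0^\infty dt\,\bigl(\sqrt{t^6+1}-t^3\bigr)=\frac{\Gamma(\frac16)\Gamma(\frac13)}{8\sqrt\pi}.
\]

To prove this we calculate $D(i\lambda)$ as $\lambda\to+\infty$. Put $\omega=\lambda^{1/2}e^{-i\pi/4}$, so that $E=-\omega^2$, and put $\tau=2-4s-4J$. Let $\psi_0$ and $\psi_\infty$ be the wave functions corresponding to $y$ and $\chi_+$. Then $\psi_0\sim x^{2s-1/2}$ at the origin, $\psi_\infty\sim x^{-(3+\tau)/2}e^{-x^4/4}$ at infinity, and $D=2(\psi_0'\psi_\infty-\psi_0\psi_\infty')$. We evaluate this Wronskian at $x_0=R/|\omega|$, with $R$ large and fixed.

In the variable $\xi=\omega x$, the terms $\tau x^2+x^6$ of the potential become $\tau\xi^2/\omega^4+\xi^6/\omega^8$. The Frobenius solution depends continuously on these coefficients. Hence $\omega^{2s-1/2}\psi_0$ tends, together with its $\xi$ derivative, to the Bessel solution $2^{2s-1}\Gamma(2s)\,\xi^{1/2}I_{2s-1}(\xi)$. It follows that at $x_0$ both $\psi_0$ and $\psi_0'/\omega$ equal
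\begin{equation}
\Gamma(2s)\,(2/\omega)^{2s-1}(2\pi\omega)^{-1/2}e^{\omega x_0}\,[1+O(1/R)+o(1)].
\label{in}
\end{equation}

For $x\geq x_0$ we use the WKB approximation with Olver's error bound.\cite{Olver} Let $f=x^6+\tau x^2+\omega^2$ and let $U$ be the centrifugal term. Because ${\rm Re}\sqrt f>0$, the decaying solution is a multiple of $f^{-1/4}\exp(-\int_0^x\sqrt f\,dx)\,(1+\varepsilon)$, where for $x\geq x_0$ both $|\varepsilon|$ and $|f^{-1/2}\varepsilon'|$ are at most $e^V-1$, with
\[
V=\int_{x_0}^\infty dx\,\bigl|f^{-1/4}(f^{-1/4})''-Uf^{-1/2}\bigr|.
\]
For large $\lambda$ we have $|f|\geq(x^6+\lambda)/2$, and so $V=O(1/R)+O(\lambda^{-2/3})$.

To fix the multiple we expand $\sqrt f$ to first order in $\tau$. The remainder is $O(x^4(x^6+\lambda)^{-3/2})$, and we find
\[
\lim_{x\to\infty}\left(\int_0^x\sqrt f\,dx-\frac{x^4}{4}-\frac\tau2\ln x\right)
=c\,\omega^{4/3}+\frac\tau6\ln\frac2\omega+O(\lambda^{-2/3}).
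\]
Therefore at $x_0$ both $\psi_\infty$ and $-\psi_\infty'/\omega$ equal
\begin{equation}
\omega^{-1/2}(2/\omega)^{\tau/6}\exp(c\,\omega^{4/3}-\omega x_0)\,[1+O(1/R)+o(1)].
\label{out}
\end{equation}
We insert (\ref{in}) and (\ref{out}) into the Wronskian, which does not depend on $R$. Letting first $\lambda$ and then $R$ tend to infinity, we obtain
\[
D(i\lambda)\sim4(2\pi)^{-1/2}\,\Gamma(2s)\,(2/\omega)^\eta\exp(c\,\omega^{4/3}).
\]
Since $2\,{\rm Re}\,\omega^{4/3}=\lambda^{2/3}$, (\ref{ksextic}) now gives
\begin{equation}
\frac{\kappa}{2\pi D(i\lambda)D(-i\lambda)}\sim
\frac{\sqrt{2\pi}}{4\,\Gamma(2s)\,\Gamma(1-J)}\left(\frac{|\lambda|}{4}\right)^{\eta}e^{-c|\lambda|^{2/3}}
\qquad(\lambda\to\pm\infty).
\label{tail}
\end{equation}
In the contour integral for $L(E^{2n})$, any bounded part of $\Sigma$ contributes an amount that grows at most geometrically with $n$. We may thus replace the weight by (\ref{tail}). The resulting gamma integral is (\ref{mom}).

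The $(3n)!$ growth predicted in Ref.~\cite{BD} therefore holds, up to powers and exponentials of $n$, for every real $J$ that is not a positive integer. Its coefficient contains $1/\Gamma(1-J)$ and vanishes exactly at the quasi-exact values, where the geometric growth found in Ref.~\cite{FGR} takes over.

\end{document}
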